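\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\htop}{h_{\operatorname{top}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of entropy rigidity for 3D Anosov flows]{A short proof of entropy rigidity for 3D conservative Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

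\begin{abstract}
Let $\Phi$ be a $C^k$ Anosov flow, $k\ge5$, with a smooth invariant volume on a closed connected $3$-manifold. We give a short proof that the volume has maximal entropy exactly when $\Phi$ is $C^{k-\varepsilon}$-conjugate to an algebraic flow for every $\varepsilon>0$. The main step is to take finite differences of the identity which writes the transverse area as the product of a stable and an unstable $1$-form. No normal form, homoclinic orbit or earlier rigidity theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed $3$-manifolds carry a large supply of \emph{Anosov flows}. Many are produced by surgery \cite{HT,FH2}, and each can be deformed by perturbation and by time change. The \emph{algebraic flows}, which come from toral automorphisms and from hyperbolic surfaces, are a very small part of this supply, and one would like to recognize them from dynamical invariants alone.

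Entropy is the classical candidate. Katok \cite{Ka} proved that the Liouville measure of a closed negatively curved surface has maximal entropy only if the curvature is constant. He conjectured that this property characterizes locally symmetric metrics in every dimension; a proof has recently been announced in \cite{OAI}. Foulon \cite{Fo} extended Katok's theorem to contact Anosov flows on $3$-manifolds, and raised the following problem.

\begin{question}\label{q}
Can the contact form be replaced by an arbitrary smooth invariant volume?
\end{question}

We prove that it can, in the form stated by De Simoi, Leguil, Vinhage and Yang \cite{DLVY}.

\begin{theoalph}\label{A}
Let $\Phi$ be a $C^k$ Anosov flow, $k\geq 5$, on a closed connected $3$-manifold $M$, and let $\mu$ be a smooth invariant volume. The equality $h_\mu(\Phi)=\htop(\Phi)$ holds if and only if $\Phi$ is $C^{k-\varepsilon}$-conjugate to an algebraic flow for every small $\varepsilon>0$.
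\end{theoalph}

The approach of \cite{DLVY} is to expand, in Birkhoff coordinates, the periods and multipliers of closed orbits which shadow a homoclinic loop, and then to apply the rigidity theorems of Hurder--Katok \cite{HuKa} and Ghys \cite{Gh}. Gogolev \cite{Go} pointed out that a term is missing from the expansion of the periods there. He completed the argument by carrying both expansions to second order and concluding with the theorems of Foulon--Hasselblatt \cite{FH1} and Foulon \cite{Fo}. His theorem assumes $k\ge7$, and gives a slightly more regular conjugacy, of class $C^{k-1+\mathrm{Lip}}$. We know of no earlier complete proof for $k=5,6$.\footnote{The preprint \cite{Ya} states the result for $k\geq2$. Its equation (11) asserts that weak stable holonomies preserve the Margulis measures of strong unstable leaves. This is true only up to a factor given by the time shift of the holonomy, which is not known beforehand to be smooth.}

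\subsection{Outline of the argument and of what is new}

After a finite cover and a constant rescaling of time, the equality of entropies provides continuous $1$-forms $\omega^u,\omega^s$ with
\[
(\Phi^t)^*\omega^u=e^{t}\omega^u,\qquad(\Phi^t)^*\omega^s=e^{-t}\omega^s,\qquad \omega^s\wedge\omega^u=\imath_X\mu ,
\]
where $X$ generates $\Phi$. The form $\omega^u$ is $C^4$ along weak stable leaves, and $\omega^s$ is $C^4$ along weak unstable leaves. The difficulty is their regularity across these leaves.

\begin{theoalph}\label{B}
The forms $\omega^u$ and $\omega^s$ are $C^1$, and at least one of them is $C^2$.
\end{theoalph}

Here is the idea. On a transversal, let $p$ and $q$ be the slopes of the stable and unstable foliations. The relation $\omega^s\wedge\omega^u=\imath_X\mu$ becomes
\[
-\log(1-pq)=A+B,
\]
where $A$ is $C^4$ along stable leaves and $B$ is $C^4$ along unstable leaves. Take fourth differences in both directions on a grid of mesh $\delta$. The right side gives $o(\delta^4)$. The left side gives the product of a fourth difference of $p$ and a fourth difference of $q$. If neither form is $C^2$, the scaling by the flow provides a point where both factors are of size $\delta^2$ along a sequence $\delta\to0$. This is a contradiction.

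One smooth form is enough to finish.

\begin{theoalph}\label{C}
If $\omega^u$ and $\omega^s$ are $C^1$ and one of them is $C^2$, then $\Phi$ is $C^{k-\varepsilon}$-conjugate to an algebraic flow for every small $\varepsilon>0$.
\end{theoalph}

Several ingredients are borrowed. The plan of turning an invariant frame into a Lie algebra is Foulon's \cite{Fo}. The functions $\pi^u,\pi^s$ below are variants of the \emph{templates} of Tsujii \cite{Ts} and Tsujii--Zhang \cite{TZ}. The alternative ``smooth, or rough at all scales'' which they satisfy is in the spirit of \cite{HuKa,GLR}. Grids of leaves go back to Journ\'e \cite{Jo}. That the obstruction is of second order was shown in \cite{Go}.

The new ingredient is Lemma \ref{plane}, a calculus statement in the plane. It replaces the normal forms and both asymptotic expansions. The short proof of Theorem \ref{C} replaces the rigidity theorems quoted above. The results we use without proof are classical, and are recalled in Section \ref{prel} or where they are applied.

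\section{Preliminaries}\label{prel}

\subsection{Standard facts about Anosov flows}

The flow is a $C^k$ map $\R\times M\to M$, so its generator $X$ is $C^{k-1}$. The volume $\mu$ has total mass $1$ and a positive smooth density; class $C^{k-1}$ is all that we use. We write $TM=E^s\oplus\R X\oplus E^u$ for the Anosov splitting, $\W^s,\W^u$ for the strong foliations, and $\W^{cs},\W^{cu}$ for the weak ones.

The local leaves of $\W^s$ and $\W^u$ are $C^k$ curves which depend continuously on the base point in the $C^k$ topology \cite{HPS}. The volume is ergodic, so $\Phi$ is transitive, and periodic orbits are dense \cite{An}.

For an integer $m\le k$, a function belongs to $C^m_u$ if its derivatives of order at most $m$ along $\W^u$ exist and are continuous on $M$. The class $C^m_s$ is defined in the same way. For tensors, these notions refer to components in smooth charts.

\begin{defi}[Algebraic flows]
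A flow on a closed $3$-manifold is \emph{algebraic} if, after a constant rescaling of time, it is finitely covered by one of the following:
\begin{enumerate}
\item the constant roof suspension of a hyperbolic automorphism of $\T^2$;
\item the diagonal flow on $\Gamma\backslash\widetilde{\mathrm{SL}}(2,\R)$, where $\Gamma$ is a cocompact lattice.
\end{enumerate}
\end{defi}

\subsection{Equilibrium states}

The volume is the equilibrium state of the H\"older potential $-\frac{d}{dt}\big|_{t=0}\log\|D\Phi^t|_{E^u}\|$, whose pressure is zero \cite{BR}. If $h_\mu(\Phi)=\htop(\Phi)=h$, it is also the equilibrium state of the constant $-h$, whose pressure is zero as well. H\"older potentials with the same equilibrium state and the same pressure have the same integrals over closed orbits \cite[Proposition 4.7]{Ch}. By Liv\v sic's theorem \cite[Section 19.2]{KH}, there is then a continuous function $w$ such that
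\begin{equation}\label{livsic}
\log\|D_x\Phi^t|_{E^u}\|=ht+w(\Phi^tx)-w(x),\qquad x\in M,\ t\in\R .
\end{equation}

\subsection{Finite differences and Journ\'e's lemma}

Put $c_j=(-1)^j\binom4j$. For a function $f$ of one variable, let
\[
\Delta_rf=\sum_{j=0}^4c_jf(jr).
\]
This fourth difference vanishes on polynomials of degree at most $3$. If $f$ is $C^4$, it equals $r^4f^{(4)}(\zeta)$ for some $\zeta\in[0,4r]$. We need two more facts in one variable; see \cite[Chapter 2]{DL}.

\begin{itemize}
\item[(H1)] Let $m$ be an integer and let $\nu\in(0,m)$ be a non-integer. Suppose that $f$ is continuous on an interval and that all its $m$-th differences of step $r\le1$ are at most $Cr^\nu$ in absolute value. Then $f$ is $C^\nu$ on compact subintervals, with norm controlled by $C$ and $\sup|f|$.
\item[(H2)] On a fixed compact interval, $\|g^{(j)}\|_{C^0}\le C\|g\|_{C^0}^{1-j/4}\|g\|_{C^4}^{j/4}$ for $j=1,2$.
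\end{itemize}

\begin{theorem}[Journ\'e \cite{Jo}; see also {\cite[Section 3.3]{KN}}]\label{journe}
Consider two continuous transverse foliations of complementary dimensions, with uniformly $C^k$ leaves, and let $\nu\in(1,k)$ be a non-integer. A function which is uniformly $C^\nu$ along the leaves of both foliations is locally $C^\nu$.
\end{theorem}

\section{Entropy rigidity in dimension three}

Until the last paragraphs of Subsection \ref{last}, we assume that
\[
h_\mu(\Phi)=\htop(\Phi)=1,
\]
and that $E^s$ and $E^u$ are orientable. We regard $\mu$ as a $3$-form. Reversing time exchanges the roles of $s$ and $u$, so every statement has a mirror image, which we use freely. We fix two exponents,
\[
\sigma=\tfrac95,\qquad\tau=\tfrac34\sigma,\qquad\text{so that}\qquad 1<\tau<\sigma<2,\qquad \sigma+\tau>3 .
\]

\subsection{The invariant coframe when the volume is the MME}

\begin{lemma}\label{frame}
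There are vector fields $S\in C^{k-1}_s$ and $U\in C_u^{k-1}$, spanning $E^s$ and $E^u$, such that
\[
D\Phi^t\,U=e^t\,U\circ\Phi^t,\qquad D\Phi^t\,S=e^{-t}S\circ\Phi^t,\qquad\mu(X,S,U)=1 .
\]
\end{lemma}

\begin{proof}
Let $U$ be $e^w$ times a unit vector field along $E^u$. The first equation is then \eqref{livsic}. The third equation defines $S$, and the second follows because $\mu$ and $X$ are invariant.

The regularity is the usual argument of \cite{LMM}, which we give for $S$. The unit field $S/\|S\|$ and the function $\lambda=\log\|D\Phi^1|_{E^s}\|$ are in $C_s^{k-1}$. The continuous function $f=\log\|S\|$ satisfies $f\circ\Phi^1-f=\lambda+1$. Hence, for $x'\in\W^s(x)$,
\[
f(x')-f(x)=\sum_{n\ge0}\big(\lambda(\Phi^nx)-\lambda(\Phi^nx')\big).
\]
The derivatives of order $1,\dots,k-1$ of $\Phi^n$ along stable leaves decay exponentially, uniformly on $M$. So the series can be differentiated $k-1$ times in $x'$, and $f\in C^{k-1}_s$.
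\end{proof}

Let $s_r$ and $u_r$ be the flows of $S$ and $U$ along their leaves. Their orbits are $C^k$ curves, continuous in the base point for the $C^k$ topology, and
\begin{equation}\label{comm}
\Phi^t\circ u_r=u_{e^tr}\circ\Phi^t,\qquad\Phi^t\circ s_r=s_{e^{-t}r}\circ\Phi^t .
\end{equation}
Let $(\alpha,\omega^s,\omega^u)$ be the coframe dual to $(X,S,U)$. The pullback by $\Phi^t$ multiplies these three forms by $1$, $e^{-t}$ and $e^t$, and
\[
\mu=\alpha\wedge\omega^s\wedge\omega^u,\qquad\omega^u=\mu(X,S,\cdot\,),\qquad\omega^s=\mu(X,\cdot\,,U).
\]
The weak stable plaques $(t,r)\mapsto\Phi^ts_rx$ are $C^k$, and on them $S=e^tD\Phi^t\,S(s_rx)$ is $C^{k-1}$, continuously in $x$. Thus \emph{$\omega^u$ is $C^4$ along $\W^{cs}$, with continuous leafwise derivatives}. The same holds for $\omega^s$ along $\W^{cu}$.

\subsection{Fourth differences along the leaves}

Choose a smooth vector field $Y$ close to $S$, and set
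\[
V=\frac{Y}{\omega^s(Y)},\qquad\pi^u=\omega^u(V).
\]
The frame $(X,V,U)$ is $C^4_u$, and the values of $\omega^u$ on it are $(0,\pi^u,1)$. So the regularity of $\omega^u$ along $\W^u$ is governed by the single function $\pi^u$. We measure it by the continuous function
\[
R^u(x,r)=r^{-2}\sum_{j=0}^4c_j\,\pi^u(u_{jr}x),\qquad x\in M,\ r>0 .
\]
The functions $\pi^s$ and $R^s$ are the mirror images of $\pi^u$ and $R^u$.

\begin{lemma}\label{scaling}
There is a constant $C_*$ such that, for all $x\in M$, $r>0$ and $t\ge0$,
\[
|R^u(\Phi^{-t}x,e^{-t}r)-R^u(x,r)|\le C_*r^2,\qquad|R^s(\Phi^{t}x,e^{-t}r)-R^s(x,r)|\le C_*r^2 .
\]
\end{lemma}

\begin{proof}
First let $t\in[0,1]$. The vector field $V_t=e^t(\Phi^t)_*V$ is bounded in $C^4_u$, uniformly in $t$, and $\omega^s(V_t)=1=\omega^s(V)$. Therefore
\[
V_t-V=g_tU+g_t'X,
\]
with $g_t$ bounded in $C^4_u$. Applying $\omega^u$ gives $e^{2t}\pi^u\circ\Phi^{-t}-\pi^u=g_t$. Take the fourth difference along $r\mapsto u_rx$ and divide by $r^2$. By \eqref{comm},
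\[
|R^u(\Phi^{-t}x,e^{-t}r)-R^u(x,r)|\le r^2\sup|U^4g_t|\le Cr^2 .
\]
For general $t\geq 0$, iterate this bound. The errors add up to at most $Cr^2\sum_{n\ge0}e^{-2n}$.
\end{proof}

\begin{corollary}\label{reg}
The functions $R^u,R^s$ are bounded on $M\times(0,1]$, and $\pi^u,\pi^s$ are uniformly $C^\sigma$ along $\W^u,\W^s$ respectively. The forms $\omega^u,\omega^s$ are $C^\sigma$. If moreover $|R^u(x,r)|\le C_*r^2$ for all $x$ and $r$, then $\omega^u$ is $C^2$.
\end{corollary}

\begin{proof}
Lemma \ref{scaling} with $r=1$ gives $|R^u(\cdot,e^{-t})|\le C_*+\sup|R^u(\cdot,1)|$ for $t\ge0$. So the fourth differences of $\pi^u$ along $\W^u$ are $O(r^2)$. By (H1), $\pi^u$ is uniformly $C^\sigma$ along $\W^u$, and hence so is $\omega^u$. Since $\omega^u$ is $C^4$ along $\W^{cs}$, Theorem \ref{journe} shows that it is $C^\sigma$.

Under the last hypothesis the fourth differences are $O(r^4)$, and the same argument works with $5/2$ in place of $\sigma$.
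\end{proof}

\subsection{A lemma on products in the plane}

This subsection involves no dynamics. We write $z=(\xi,\eta)$ for a point of $\R^2$.

\begin{lemma}\label{plane}
Let $p,q,A,B$ be $C^\sigma$ functions near $0\in\R^2$, and put $L=\partial_\xi+p\,\partial_\eta$ and $L'=\partial_\eta+q\,\partial_\xi$. Assume that:
\begin{enumerate}
\item[(i)] $p(\xi,0)=q(0,\eta)=0$, and $p,q=O(|z|^\sigma)$;
\item[(ii)] $L^jp$, $L^jA$, $L'^{\,j}q$ and $L'^{\,j}B$ exist and are continuous for $j\le4$;
\item[(iii)] $A+B=-\log(1-pq)$.
\end{enumerate}
Then, for any fixed $r,r'>0$,
\[
\Delta_{r\delta}\big[p(0,\cdot)\big]\cdot\Delta_{r'\delta}\big[q(\cdot,0)\big]=o(\delta^4)\qquad\text{as }\delta\to0^+ .
\]
\end{lemma}

\begin{proof}
The hypotheses are symmetric under $(\xi,p,A)\leftrightarrow(\eta,q,B)$. Let $\eta=\gamma(\xi,y)$ be the integral curve of $L$ through $(0,y)$. The function $\gamma$ is $C^\sigma$, and by (i),
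\begin{equation}\label{straight}
\gamma(\xi,y)=y+O\big(|(\xi,y)|^{1+\sigma}\big).
\end{equation}

\smallskip\noindent\emph{Step 1: an expansion.}
Let $F$ be $p$ or $A$, and set $\tilde F(\xi,y)=F(\xi,\gamma(\xi,y))$. This function is $C^\sigma$, and $\partial_\xi^j\tilde F$ is continuous for $j\le4$. On a fixed interval of $\xi$, the second difference
\[
g=\tilde F(\cdot,y+v)-2\tilde F(\cdot,y)+\tilde F(\cdot,y-v)
\]
is $O(v^\sigma)$ in $C^0$ and $O(1)$ in $C^4$. By (H2), $g'=O(v^\tau)$ and $g''=O(v^{\sigma/2})$. By (H1), it follows that $\partial_\xi\tilde F(0,\cdot)$ is $C^\tau$ and $\partial_\xi^2\tilde F(0,\cdot)$ is $C^{\sigma/2}$. Since $1+\sigma/2>\tau$, there is an affine function $\ell_F$ with
\begin{equation}\label{der}
\begin{split}
\partial_\xi\tilde F(\xi,y)&=\partial_\xi\tilde F(0,y)+\xi\,\partial^2_\xi\tilde F(0,y)+O(\xi^2)\\
&=\ell_F(\xi,y)+O\big(|(\xi,y)|^\tau\big).
\end{split}
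\end{equation}
Integrate in $\xi$. Then replace $y$ by $\eta$, using \eqref{straight} and the fact that $F$ is Lipschitz. This gives
\begin{equation}\label{exp}
F(\xi,\eta)=F(0,\eta)+P_F(\xi,\eta)+O(|z|^{1+\tau}),
\end{equation}
where $P_F(\xi,\eta)=\int_0^\xi\ell_F(\xi',\eta)\,d\xi'$ is a polynomial of degree at most $2$. The mirror statements hold for $q$ and $B$.

\smallskip\noindent\emph{Step 2: a normalization.}
On the axis $\xi=0$ we have $q=0$, so $A=-B$ is $C^4$ on this axis. By \eqref{exp}, $A=P+O(|z|^{1+\tau})$ for some polynomial $P$ of degree at most $2$. Replace $(A,B)$ by $(A-P,B+P)$. This preserves the hypotheses and does not affect the conclusion.

Now $A=O(|z|^{1+\tau})$, and by (iii) also $B=O(|z|^{1+\tau})$. Apply Step 1 to the new $A$. As $1+\tau>2$, \eqref{exp} forces $P_A=0$, hence $\ell_A=0$. So \eqref{der} reads
\begin{equation}\label{small}
\partial_\xi\tilde A(\xi,y)=O\big(|(\xi,y)|^\tau\big).
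\end{equation}
The mirror estimate holds for $B$.

\smallskip\noindent\emph{Step 3: the grid.}
Put $a=r'\delta$ and $b=r\delta$. For $0\le i,j\le4$, let $z_{ij}=(\xi_{ij},\eta_{ij})$ be the point where the $L'$-curve through $(ia,0)$ meets the $L$-curve through $(0,jb)$. By \eqref{straight} and its mirror image,
\[
z_{ij}=(ia,jb)+O(\delta^{1+\sigma}).
\]
We evaluate the sum $\langle F\rangle=\sum_{i,j}c_ic_jF(z_{ij})$ on both sides of (iii). Recall that $1+\sigma+\tau>4$.

By \eqref{small},
\[
A(z_{ij})=\tilde A(\xi_{ij},jb)=\tilde A(ia,jb)+O(\delta^{1+\sigma+\tau}).
\]
Since $\partial^4_\xi\tilde A$ is continuous, for each $j$ we have
\begin{equation}\label{four}
\sum_ic_i\tilde A(ia,jb)=a^4\,\partial_\xi^4\tilde A(0,0)+o(\delta^4).
\end{equation}
The main term does not depend on $j$, and $\sum_jc_j=0$. Hence $\langle A\rangle=o(\delta^4)$. In the same way $\langle B\rangle=o(\delta^4)$. On the grid, $A+B=pq+O(\delta^{4\sigma})$, so
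\[
\langle pq\rangle=o(\delta^4).
\]

On the other hand, $p$ and $q$ are $O(\delta^\sigma)$ on the grid, and \eqref{exp} gives
\[
(pq)(z_{ij})=\big(p(0,jb)+P_p(ia,jb)\big)\big(q(ia,0)+P_q(ia,jb)\big)+O(\delta^{1+\sigma+\tau}).
\]
Expand the product. Apart from $p(0,jb)\,q(ia,0)$, it is a sum of terms which are polynomials of degree at most $2$ in $i$ or in $j$. These do not contribute to the double sum. Therefore
\[
\langle pq\rangle=\Delta_b[p(0,\cdot)]\cdot\Delta_a[q(\cdot,0)]+o(\delta^4),
\]
and the lemma follows.
\end{proof}

\subsection{Smoothness of one of the two forms}

\begin{prop}\label{product}
For all $x\in M$ and $r,r'>0$, we have
\[
R^u(x,r\delta)\,R^s(x,r'\delta)\to0\qquad\text{as }\delta\to0^+.
\]
\end{prop}

\begin{proof}
In a smooth chart centred at $x$, set
\[
\Psi(\xi,\eta)=s_\xi x+u_\eta x+\xi\eta\,Z,
\]
where $Z\in\R^3$ will be chosen below. Near $0$, this is a $C^5$ embedding transverse to $X$. Write
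\begin{gather*}
\Psi^*\omega^u=e^{A}(d\eta-p\,d\xi),\qquad\Psi^*\omega^s=e^{B_0}(d\xi-q\,d\eta),\\
\Psi^*(\imath_X\mu)=\rho\,d\xi\wedge d\eta ,\qquad B=B_0-\log\rho .
\end{gather*}
The function $\rho$ is $C^4$, and $p,q,A,B$ are $C^\sigma$ by Corollary \ref{reg}. We check the hypotheses of Lemma \ref{plane}.

(iii) The identity $\omega^s\wedge\omega^u=\imath_X\mu$ reads $e^{A+B_0}(1-pq)=\rho$.

(ii) The $L$-curves are the traces of the weak stable plaques on the transversal. By the implicit function theorem they form a continuous family of $C^5$ curves. Along them, $\omega^u$ and $D\Psi$ are $C^4$ with continuous derivatives, and hence so are $p$ and $A$. The same holds for $q$ and $B$ along the $L'$-curves.

(i) On the axis $\xi=0$ we have $\partial_\eta\Psi=U$. So $q=A=0$ there, and
\begin{equation}\label{axis}
-p(0,\eta)=\omega^u_{u_\eta x}\big(S(x)+\eta Z\big).
\end{equation}
The mirror statements hold on the axis $\eta=0$. Thus $\partial_\eta p(0)+\omega^u_x(Z)$ and $\partial_\xi q(0)+\omega^s_x(Z)$ do not depend on $Z$, and we can choose $Z$ so that $\partial_\eta p(0)=\partial_\xi q(0)=0$. Then $p$ and $q$ vanish at $0$ together with their differentials, so they are $O(|z|^\sigma)$.

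It remains to compare $p$ with $\pi^u$. Expand $S(x)+\eta Z$ in the frame $(X,V,U)$ at $u_\eta x$. By \eqref{axis},
\[
-p(0,\eta)=\phi(\eta)\,\pi^u(u_\eta x)+\psi(\eta),
\]
where $\phi,\psi$ are $C^4$ and $\phi(0)=\omega^s(S)=1$. Now $\pi^u(u_\eta x)$ is an affine function of $\eta$ up to $O(|\eta|^\sigma)$. So $-p(0,\eta)-\pi^u(u_\eta x)$ is a $C^4$ function up to $O(|\eta|^{1+\sigma})$. As $b\to0^+$, this gives
\[
\Delta_b[p(0,\cdot)]=-b^2\big(R^u(x,b)+o(1)\big),
\]
and likewise $\Delta_a[q(\cdot,0)]=-a^2(R^s(x,a)+o(1))$. Since $R^u$ and $R^s$ are bounded, Lemma \ref{plane} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Both forms are $C^1$ by Corollary \ref{reg}. Suppose that neither is $C^2$. By the same corollary, the open sets
\[
O^*=\{x\in M:\ |R^*(x,r)|>C_*r^2\text{ for some }r>0\},\qquad *=u,s,
\]
are both nonempty. By transitivity and density of periodic orbits, there is a periodic point $x\in O^u$ such that $x'=\Phi^{-t_0}x\in O^s$ for some $t_0\ge0$. Let $T$ be its period, and let $r,r'$ be the steps given by the definitions of $O^u,O^s$. With $\delta_n=e^{-nT}$, Lemma \ref{scaling} gives, for all $n\geq 0$,
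\begin{align*}
|R^u(x,r\delta_n)|&\ge|R^u(x,r)|-C_*r^2>0,\\
|R^s(x,e^{-t_0}r'\delta_n)|&\ge|R^s(x',r')|-C_*r'^2>0 .
\end{align*}
These lower bounds do not depend on $n$, which contradicts Proposition \ref{product}.
\end{proof}

\subsection{From one smooth form to a smooth conjugacy}\label{last}

Reversing time if necessary, we assume that $\omega^u$ is $C^2$ and $\omega^s$ is $C^1$.

\begin{lemma}\label{structure}
There is a constant $\kappa\in\R$ such that, in the sense of distributions,
\[
d\omega^u=\alpha\wedge\omega^u,\qquad d\omega^s=-\alpha\wedge\omega^s,\qquad d\alpha=\kappa\,\omega^s\wedge\omega^u .
\]
\end{lemma}

\begin{proof}
The pullback by $\Phi^t$ multiplies $\alpha\wedge\omega^u$, $\alpha\wedge\omega^s$ and $\omega^s\wedge\omega^u$ by $e^t$, $e^{-t}$ and $1$, and it multiplies $d\omega^u$ by $e^t$. The coefficients of $d\omega^u$ in this basis are bounded, so only the first can be nonzero. It equals $1$, because $\imath_Xd\omega^u=\mathcal L_X\omega^u=\omega^u$. The second equation is proved in the same way.

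It follows that $\imath_S\mu=-\alpha\wedge\omega^u=-d\omega^u$. So $S$ is a $C^1$ vector field, and $[X,S]=S$ by Lemma \ref{frame}. Choose a $C^1$ form $\beta$ with $\beta(X)=1$ and $\beta(S)=0$. Then $d\beta(X,S)=-\beta([X,S])=0$. Hence there are continuous functions $f,f_0,f_1$ such that
\[
\beta=\alpha+f\omega^u,\qquad d\beta=f_1\,\alpha\wedge\omega^u+f_0\,\omega^s\wedge\omega^u .
\]
Put $\beta_T=\frac1T\int_0^T(\Phi^{-t})^*\beta\,dt$, and let $T\to+\infty$. The terms involving $f$ and $f_1$ carry a factor $e^{-t}$ under the integral. So $\beta_T\to\alpha$ uniformly, and by the ergodic theorem $d\beta_T\to\kappa\,\omega^s\wedge\omega^u$ in $L^1$, with $\kappa=\int f_0\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $G$ be the simply connected Lie group whose Lie algebra $\mathfrak g$ has a basis $e_0,e_s,e_u$ with
\[
[e_0,e_s]=e_s,\qquad[e_0,e_u]=-e_u,\qquad[e_s,e_u]=-\kappa e_0 .
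\]
Lemma \ref{structure} says that the continuous form $\theta=\alpha\,e_0+\omega^se_s+\omega^ue_u$ satisfies the Maurer--Cartan equation. By Lemma \ref{MC}, $\theta$ is locally the pullback of the Maurer--Cartan form of $G$ by a $C^1$ map, which is unique up to left translation. On the universal cover, these maps glue to a $C^1$ map $\mathcal H\colon\widetilde M\to G$. It sends $X,S,U$ to the left-invariant fields $e_0,e_s,e_u$.

Give $G$ a left-invariant metric and $\widetilde M$ a metric lifted from $M$. Since $M$ is compact, $D\mathcal H$ has a uniformly bounded inverse. Since $\widetilde M$ is complete, paths lift. So $\mathcal H$ is a covering, and hence a diffeomorphism. Deck transformations preserve $\theta$, so $\mathcal H$ turns them into left translations. We obtain a cocompact lattice $\Gamma\subset G$ and a $C^1$ diffeomorphism $\mathcal H\colon M\to\Gamma\backslash G$ with
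\[
\mathcal H(\Phi^ts_rx)=\mathcal H(x)\exp(re_s)\exp(te_0),\qquad\mathcal H(u_rx)=\mathcal H(x)\exp(re_u).
\]
These formulas show that $\mathcal H$ is uniformly $C^k$ along $\W^{cs}$ and along $\W^u$. By Theorem \ref{journe} it is $C^{k-\varepsilon}$, and by the inverse function theorem so is its inverse. It conjugates $\Phi$ to right translation by $\exp(te_0)$.

If $\kappa\ne0$, then $G=\widetilde{\mathrm{SL}}(2,\R)$ and $e_0$ is diagonal, so this is the diagonal flow. If $\kappa=0$, then $G=\R^2\rtimes\R$, with $\R$ acting by $\mathrm{diag}(e^t,e^{-t})$. In this case $\Gamma$ meets the nilradical $\R^2$ in a lattice and projects to a lattice of $\R$ \cite[Chapter III]{Ra}. The flow is then a constant roof suspension of a hyperbolic automorphism of $\T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $h_\mu(\Phi)=\htop(\Phi)$. Rescale time so that this number is $1$, and pass to a connected regular finite cover $\widehat M$ on which $E^s$ and $E^u$ are orientable. The cover does not change the entropies. Theorems \ref{B} and \ref{C} give a $C^{k-\varepsilon}$ conjugacy $\mathcal H\colon\widehat M\to\Gamma\backslash G$.

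A deck transformation of $\widehat M\to M$ preserves $X$. It multiplies $S$ and $U$ by continuous flow-invariant functions, which are constant by transitivity. Transported to $\Gamma\backslash G$, it is a $C^1$ map which sends the smooth frame $(e_0,e_s,e_u)$ to another smooth frame, so it is smooth. Thus $\mathcal H$ descends to a $C^{k-\varepsilon}$ conjugacy between $\Phi$ and a finite quotient of the flow on $\Gamma\backslash G$. This quotient is algebraic.

Conversely, suppose that $\Phi$ is $C^1$-conjugate to an algebraic flow. Then its positive Lyapunov exponent has the same value $\chi$ at every point. Pesin's formula gives $h_\mu(\Phi)=\chi$. Ruelle's inequality and the variational principle give $h_\mu(\Phi)\le\htop(\Phi)\le\chi$.
\end{proof}

\begin{remark}
The hypothesis $k\ge5$ is used in full in \eqref{four}: it is the continuity of the fourth leafwise derivatives that turns $O(\delta^4)$ into $o(\delta^4)$. The argument says nothing about Question \ref{q} for $k\le4$.
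\end{remark}

\appendix
\section{The Maurer--Cartan equation for continuous forms}

The next lemma is a case of the Frobenius theorem for continuous forms, see \cite[Chapter VI]{Ha}. We include the standard proof. It is local, so we may identify $G$ near the identity with a matrix group.

\begin{lemma}\label{MC}
Let $\theta$ be a continuous $\mathfrak g$-valued $1$-form near $0\in\R^3$ such that $d\theta+\theta\wedge\theta=0$ in the sense of distributions. Near $0$ there is a $C^1$ map $g$ into $G$ with $g^{-1}dg=\theta$, and it is unique up to left translation.
\end{lemma}

\begin{proof}
Let $\theta_n$ be mollifications of $\theta$. On a small ball, $\theta_n\to\theta$ and $d\theta_n\to-\theta\wedge\theta$ uniformly. Hence $K_n=d\theta_n+\theta_n\wedge\theta_n\to0$ uniformly.

Define smooth maps $g_n$ by solving $dg_n=g_n\theta_n$ along the rays from $0$, with $g_n(0)=1$. They converge uniformly to a map $g$. The form $\zeta_n=(g_n\theta_n-dg_n)g_n^{-1}$ vanishes on the radial vector field, and
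\[
d\zeta_n+\zeta_n\wedge\zeta_n=g_nK_ng_n^{-1}.
\]
Contracting with the radial field and integrating along rays gives
\[
(\zeta_n)_z(v)=\int_0^1t\,(g_nK_ng_n^{-1})_{tz}(z,v)\,dt .
\]
So $\zeta_n\to0$ uniformly, and $dg_n\to g\theta$ uniformly. Therefore $g$ is $C^1$ and $dg=g\theta$. If $g'$ is another solution, then $d(g'g^{-1})=0$.
\end{proof}

\end{document}
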